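\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}

\title{Global Existence of Bohmian Trajectories\\ for Quantum Fields Without Cutoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\conf}{\mathcal{Q}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Im}{\mathrm{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][]{\noindent\textit{Proof#1.}\ }{\hfill$\square$\bigskip}

\begin{document}
\maketitle

\begin{abstract}
In Bohm's theory of quantum fields, a field configuration moves with the velocity $\Im\,\Psi^{-1}\delta\Psi/\delta\varphi$. We prove that this law defines a deterministic motion in the continuum and in infinite volume. This holds for free scalar and electromagnetic fields, and for the weakly coupled $\varphi^4$ theories in two and three space-time dimensions. For every initial state in the domain of the Hamiltonian, almost every trajectory exists for all times, the flow is unique, and the $|\Psi|^2$ distribution is equivariant. The flow is the limit of Bohmian mechanics for finitely many modes. The proof rests on a condition on the current that involves neither the dimension of configuration space nor derivatives of the velocity.
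\end{abstract}

\section{Introduction}

Bohm's 1952 papers contain, besides the theory of particles, a theory of the quantized electromagnetic field \cite{Bohm}. There the configuration is a field $\varphi$ on space, and the wave functional $\Psi_t$ guides it by
\begin{equation}\label{formal}
 \frac{\partial\varphi}{\partial t}(t,x)=\Im\,\frac{1}{\Psi_t}\frac{\delta\Psi_t}{\delta\varphi(x)}\,.
\end{equation}
The same law has since been proposed for many other bosonic fields; see the review by Struyve \cite{Struyve}. Its agreement with quantum theory depends on the assumption that \eqref{formal} defines a global flow carrying $|\Psi_0|^2$ to $|\Psi_t|^2$.

For finitely many particles this was established by Berndl et al.\ \cite{bmex} and, with a simpler and more general proof, by Teufel and Tumulka \cite{TT}. Both proofs start from the local solutions of an ordinary differential equation with a $C^1$ right hand side. They then show that almost none of these reaches a node, a singularity, or infinity. This applies to fields only after all but finitely many modes have been cut off. Without cutoffs, even the local theory is missing. Typical configurations are distributions, and the wave functional is defined only almost everywhere. For an interacting field, the potential energy contains infinite counterterms.

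We prove global existence, uniqueness, and equivariance without cutoffs. The main result is Theorem~\ref{phi4}, on the weakly coupled $\varphi^4_2$ and $\varphi^4_3$ theories. Free fields, including Bohm's original model, are treated in Corollary~\ref{free}. The only assumption on the state is that it lies in the domain of the Hamiltonian, and nodes are allowed. To our knowledge, Bohm's field dynamics has not been constructed before for any interacting relativistic field theory in the continuum.

The closest general results extend the theory of DiPerna and Lions \cite{DL} to infinite dimensions \cite{AF,AT,DFR,KR}. They require integrable derivatives of the velocity, and conditions on its divergence, relative to a fixed reference measure. A Bohmian velocity violates such hypotheses already at a vortex in the plane. We take from this theory its notion of uniqueness, the superposition principle, and Ambrosio's way of passing from the continuity equation to trajectories \cite{Amb,AT}.

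The idea of the proof is as follows. The superposition principle provides a random integral curve with the correct distribution at each time, and we must show that it does not branch. Branching would change the amount of information that the present configuration carries about the whole curve. Observe the configuration through white noise of variance $s$, and let $\delta(s)$ be the information gained by halving $s$. Let $m(s)$ be the mean square error in estimating the velocity from the observation. We show that the observed information changes in time at a rate of order at most
\[
 \sqrt{\delta(s)\,m(s)/s}\,.
\]
The total information is finite, so $\sum_k\delta(2^{-k})<\infty$. Hence branching is impossible if $m(s)=O(s\log(1/s))$. We obtain a bound of this kind from the Schr\"odinger equation and a bound on conditional covariances in the vacuum. For $\varphi^4_3$ our covariance bound contains exactly one logarithm.

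The calculus of Gaussian observations is that of stochastic localization \cite{Eldan,KP}. The idea of bounding conditional covariances of $\varphi^4$ measures by combining the inequality of Ding, Song, and Sun \cite{DSS} with the skeleton inequalities of Brydges, Fr\"ohlich, and Sokal \cite{BFS1,BFS2} is due to Bauerschmidt and Dagallier \cite{BD}. They add a mass term throughout space-time, whereas ours is concentrated on a hyperplane. We also need the Hamiltonian in Araki's form \cite{Araki}. This is tied to the Markov property of the Euclidean field, for which see \cite{AHZ} in two dimensions and \cite{BG} on the three-dimensional cylinder. We derive the auxiliary statement we need from our own estimates.

Section~\ref{sec:setup} fixes the setting, and Section~\ref{sec:general} contains the theorem on currents. In Section~\ref{sec:vacuum} we reduce its hypothesis to a property of the vacuum and treat free fields. In Section~\ref{sec:phi4} we verify that property for the interacting fields.

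\section{Setup}\label{sec:setup}

\subsection{Equations of Motion}

Let $e_1,e_2,\ldots$ be an orthonormal basis of the real space $L^2(\R^d)$ consisting of test functions. We describe a field $\varphi$ by its coordinates $q_j=\varphi(e_j)$. The configuration space is thus $\conf=\R^{\mathbb N}$ with the product topology, and $L^2(\R^d)$ becomes $\ell^2\subset\conf$, with norm $|\cdot|$. Let $\Cyl$ be the set of smooth functions of finitely many coordinates that are bounded together with each derivative. The gradient $\nabla F=(\partial_jF)_j$ represents $\delta F/\delta\varphi$.

Since $\conf$ has no Lebesgue measure, one writes $\Psi=\psi\Omega$, with $\Omega>0$ the vacuum functional. The formal expression $\Omega^2d\varphi$ is a probability measure $\mu$ on $\conf$, the \emph{vacuum measure}. Suppose that $\nabla$ is closable on $\Cyl\subset L^2(\mu)$. Let $H^1(\mu)$ be the domain of its closure, with norm $\|u\|_{H^1}^2=\|u\|^2+\|\nabla u\|^2$. The Hamiltonian and the wave function are
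\begin{equation}\label{Ham}
 H_\mu=\tfrac12\nabla^*\nabla,\qquad \psi_t=e^{-itH_\mu}\psi_0,\qquad \|\psi_0\|=1 .
\end{equation}
The real factor $\Omega$ drops out of \eqref{formal}, which becomes
\begin{equation}\label{Bohm}
 \frac{dQ}{dt}=v_t(Q(t)),\qquad v_t=\Im\,\frac{\nabla\psi_t}{\psi_t}\,.
\end{equation}
We set $v_t=0$ at nodes and write $\rho_t=|\psi_t|^2\mu$.

\subsection{Currents and Equivariance}

A \emph{current} consists of probability measures $\rho_t$ on $\conf$, $t\in\R$, and a Borel map $v:\R\times\conf\to\ell^2$. We require that $\int|v_t|^2d\rho_t$ be locally integrable in $t$ and that
\begin{equation}\label{cont}
 \int F\,d\rho_{t_2}-\int F\,d\rho_{t_1}=\int_{t_1}^{t_2}dt\int v_t\cdot\nabla F\,d\rho_t\qquad(F\in\Cyl).
\end{equation}
Every $\psi_0\in D(H_\mu)$ gives a current. Indeed, $\int|v_t|^2d\rho_t\le\|\nabla\psi_0\|^2$, and for real $F$,
\[
 \frac d{dt}\langle\psi_t,F\psi_t\rangle=2\,\Im\langle F\psi_t,H_\mu\psi_t\rangle=\int\nabla F\cdot\Im(\bar\psi_t\nabla\psi_t)\,d\mu .
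\]

An \emph{integral curve} is a path with $Q_j(t)=Q_j(0)+\int_0^tv_{t',j}(Q(t'))\,dt'$ for all $j$. Consider a probability law on integral curves over an interval containing $0$. It is \emph{equivariant} if $Q(t)$ has distribution $\rho_t$ for all $t$. It is \emph{dominated} if this distribution is at most a fixed multiple of $\rho_t$. We say that the current \emph{has a unique global flow} if there is a Borel map $q\mapsto Q_q\in C(\R,\conf)$ such that:
\begin{enumerate}
\item[(i)] For $\rho_0$-almost every $q$, $Q_q$ is an integral curve with $Q_q(0)=q$.
\item[(ii)] For every $t$, the map $q\mapsto Q_q(t)$ carries $\rho_0$ to $\rho_t$ and is invertible up to null sets.
\item[(iii)] Under every dominated law, $Q=Q_{Q(0)}$ almost surely.
\end{enumerate}
Domination is needed in (iii) because the wave function determines $v_t$ only up to null sets.

\subsection{Noisy Observations}

For a random configuration $X$ we put $Y_s=X+B_s$, where the coordinates of $B$ are independent standard Brownian motions, independent of everything else. The variance of a vector is the sum of the variances of its components, and $\|\cdot\|$ denotes the $L^2$ norm of a random variable. We recall some standard identities.

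\begin{lemma}\label{obs}
Let $X$ take values in $\R^n$, let $Z$ be a bounded real random variable, and put $Z_s(y)=\E[Z|Y_s=y]$. Then $\nabla Z_s(y)=s^{-1}\Cov(Z,X|Y_s=y)$. For $s'<s$,
\begin{equation}\label{gain}
 \E[Z_{s'}(Y_{s'})^2|Y_s]-Z_s(Y_s)^2=\int_{s'}^s\E\bigl[|\nabla Z_r(Y_r)|^2\big|Y_s\bigr]dr .
\end{equation}
If $\mathscr G$ is a $\sigma$-algebra with $(\mathscr G,X,Z)$ independent of $B$, and $0<\tau\le\infty$, then
\begin{equation}\label{gain2}
 \bigl\|\E[Z|\mathscr G,Y_{1/\tau}]-\E[Z|\mathscr G]\bigr\|^2=\int_0^\tau\E\bigl|\Cov(Z,X|\mathscr G,Y_{1/\theta})\bigr|^2d\theta .
\end{equation}
\end{lemma}

\begin{proof}
The gradient is obtained by differentiating Bayes' formula. The density $p_s$ of $Y_s$ and the function $p_sZ_s$ both solve the heat equation. Hence $(\partial_s-\frac12\Delta)(p_sZ_s^2)=-p_s|\nabla Z_s|^2$, and Duhamel's formula gives \eqref{gain}. For \eqref{gain2}, apply this conditionally on $\mathscr G$, take expectations, substitute $r=1/\theta$, and use martingale convergence at the endpoints.
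\end{proof}

\section{A General Existence Theorem}\label{sec:general}

Given a current, let $X$ have distribution $\rho_t$ and put
\[
 \sigma_s(t,Y_s)=\Var\bigl(v_t(X)\,\big|\,Y_s\bigr)^{1/2}.
\]

\begin{theorem}\label{general}
Suppose that for all $T,\varepsilon>0$ there is $M<\infty$ with the following property. For all sufficiently small $s$ we have $\sigma_s\le\sigma_s'+\sigma_s''$, where $\sigma_s',\sigma_s''$ are nonnegative functions of $(t,Y_s)$ and
\begin{equation}\label{crit}
 \int_{-T}^T\E(\sigma_s')^2\,dt\le Ms\log\frac1s\,,\qquad \int_{-T}^T\E\,\sigma_s''\,dt\le\varepsilon\sqrt s\,.
\end{equation}
Then the current has a unique global flow.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item In our applications, $\sigma'$ accounts for the roughness of the vacuum and $\sigma''$ for the nodes.
\item By equivariance, $\int_{-T}^T|\dot Q|^2dt$ has finite expectation. So although $Q(0)$ is typically only a distribution, $Q(t)-Q(0)$ is an absolutely continuous curve in $L^2(\R^d)$.
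\end{enumerate}

\begin{proof}[ of Theorem~\ref{general}]
Let $f_t(q)$ be a real Borel function with $|f|\le1$. Suppose that the signed measures $f_t\rho_t$ satisfy \eqref{cont} on $[t_1,t_2]\subset[-T,T]$. We first show that
\begin{equation}\label{conserved}
 \int f_{t_1}^2\,d\rho_{t_1}=\int f_{t_2}^2\,d\rho_{t_2}.
\end{equation}

Let $Y^n_r$ consist of the first $n$ coordinates of $Y_r$, and put
\[
 \hat f_r(t,y)=\E[f_t(X)|Y^n_r=y],\qquad I^n(t,r)=\E\,\hat f_r(t,Y_r^n)^2 .
\]
Let $p$ be the density of $Y^n_r$. Testing \eqref{cont} with Gaussian kernels gives continuity equations on $\R^n$ for $p$ and $p\hat f_r$. We insert them into $\partial_tI^n=\int\bigl(2\hat f_r\,\partial_t(p\hat f_r)-\hat f_r^2\,\partial_tp\bigr)dy$ and integrate by parts. This is allowed because $|\hat f_r|\le1$ and $\E|\nabla\hat f_r|^2\le4n/r$. The result is
\begin{equation}\label{flux}
 \partial_tI^n(t,r)=2\,\E\bigl[(f_t(X)-\hat f_r)\;v_t(X)\cdot\nabla\hat f_r\bigr].
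\end{equation}

Let $s/2\le r\le s$. The factor $f_t(X)-\hat f_r$ has mean zero given $(Y^n_r,Y^n_s)$, so we may subtract $\E[v_t(X)|Y^n_s]$ from $v_t(X)$ in \eqref{flux}. Put $\sigma^n=\Var(v_t(X)|Y^n_s)^{1/2}$ and
\[
 D=\int_{s/2}^s\E\bigl[|\nabla\hat f_r|^2\big|Y^n_s\bigr]dr .
\]
By \eqref{gain}, $0\le D\le1$ and $\E D=I^n(t,s/2)-I^n(t,s)$. The Cauchy--Schwarz inequality, conditionally on $Y^n_s$, gives
\[
 \frac2s\int_{s/2}^s|\partial_tI^n(t,r)|\,dr\le\frac6{\sqrt s}\,\E\bigl[\sigma^n\sqrt D\bigr]
 \le\frac6{\sqrt s}\Bigl(\|\sigma_s'\|\sqrt{\E D}+\E\sigma_s''+\E|\sigma^n-\sigma_s|\Bigr).
\]
Integrate over $t$ and let $n\to\infty$. By martingale convergence, $\sigma^n\to\sigma_s$ in $L^2$ and $I^n(t,r)\to I(t,r):=\|\E[f_t(X)|Y_r]\|^2$. Hence
\begin{equation}\label{osgood}
 \Bigl|\frac2s\int_{s/2}^s\bigl(I(t_2,r)-I(t_1,r)\bigr)dr\Bigr|\le6\sqrt{M\delta(s)\log(1/s)}+6\varepsilon,
\end{equation}
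where $\delta(s)=\int_{t_1}^{t_2}(I(t,s/2)-I(t,s))\,dt\ge0$.

The sum $\sum_k\delta(2^{-k})$ telescopes and is finite, so $\liminf_k k\,\delta(2^{-k})=0$. Moreover $I(t,r)\to\int f_t^2d\rho_t$ as $r\to0$, as one sees by approximating $f_t$ by cylinder functions. Since $\varepsilon$ is arbitrary, \eqref{osgood} proves \eqref{conserved}.

We now use the superposition principle \cite[Theorem~7.1]{AT}. It states that if probability measures on $\R^{\mathbb N}$ satisfy \eqref{cont} on a compact interval, with each component of $v$ integrable for $\rho_t\,dt$, then there is an equivariant law $\PP$ on integral curves. Apply it on $[-T,T]$.

Let $A$ be an event determined by $Q(t_1)$, and put $f_t(q)=\PP(A|Q(t)=q)$. Then $f_t\rho_t$ satisfies \eqref{cont}. By \eqref{conserved}, $\int f_t^2d\rho_t=\PP(A)=\int f_td\rho_t$, so $f_t$ takes only the values $0$ and $1$. Thus $Q(t_1)$ is almost surely a function of $Q(t)$, for any $t_1$ and $t$. Taking $t=0$ and all rational $t_1$, we obtain a map $q\mapsto Q_q$ with (i) and (ii) on $[-T,T]$.

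Let $\PP'$ be a dominated law and $A$ an event determined by $Q(0)$. Let $f_t$ be the density of $\PP'(A,\,Q(t)\in\cdot\,)$ relative to $\rho_t$. The image of $f_0\rho_0$ under $q\mapsto Q_q(t)$ is a second solution of \eqref{cont} with bounded density and the same initial value. By \eqref{conserved} applied to their difference, the two coincide. Since $A$ is arbitrary, $Q(t)=Q_{Q(0)}(t)$ holds $\PP'$-almost surely. This proves (iii). It also shows that the flows for different $T$ are consistent.
\end{proof}

\section{Global Existence for Admissible Vacua}\label{sec:vacuum}

In this section $X$ has distribution $\mu$ unless stated otherwise, and
\[
 V_s(u)=\E\,\Var\bigl(u(X)|Y_s\bigr).
\]
The square root of $V_s$ is a seminorm bounded by the $L^2$ norm. For a measure $\mu^N$ we write $V^N_s$.

We call $\mu$ \emph{admissible} if its gradient is closable and it has approximations $\mu^N$ of the following kind. Each $\mu^N$ is a probability measure on a finite-dimensional subspace $\mathfrak h_N\subset\ell^2$, the gradient along $\mathfrak h_N$ is closable in $L^2(\mu^N)$, and:
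\begin{enumerate}
\item[(A1)] $\mu^N\to\mu$ weakly on $\conf$, and the orthogonal projections onto $\mathfrak h_N$ converge strongly to the identity.
\item[(A2)] Under $\mu^N$, the covariance matrix of $X$ given $Y_s$ is at most $s+s^2K(s)$ for $0<s\le1$. Here $K(s)=K_0\log(2+1/s)$, with $K_0\ge0$ independent of $N$.
\item[(A3)] $V^N_s(F)\to V_s(F)$ for all $F\in\Cyl$ and $0<s\le1$.
\end{enumerate}

\begin{theorem}\label{vacuum}
Let $\mu$ be admissible, and let $\psi_0\in D(H_\mu)$ with $\|\psi_0\|=1$. Then the current of $\psi_t$ has a unique global flow.
\end{theorem}

The proof uses three lemmas, in which we may take all functions to be real.

\begin{lemma}\label{first}
If $\mu^N$ satisfies {\rm(A2)}, then $V^N_s(u)\le s\exp\bigl(\int_0^sK\bigr)\|\nabla u\|^2$ for $u\in H^1(\mu^N)$ and $s\le1$. The same holds for an admissible $\mu$.
\end{lemma}

\begin{proof}
It suffices to take $u\in\Cyl$. Lemma~\ref{obs} and the Cauchy--Schwarz inequality give
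\[
 \frac d{ds}V_s^N(u)=s^{-2}\,\E|\Cov(u,X|Y_s)|^2\le\bigl(s^{-1}+K(s)\bigr)V^N_s(u).
\]
Also $V^N_r(u)\le\E|u(X)-u(Y_r)|^2=r\|\nabla u\|^2+o(r)$, where the noise is taken in $\mathfrak h_N$. Integrate from $r$ to $s$ and let $r\to0$. The statement for $\mu$ follows from (A1) and (A3).
\end{proof}

We say that uniformly bounded functions $u_N$ \emph{converge weakly} to $u$ if $\int u_NF\,d\mu^N\to\int uF\,d\mu$ for all $F\in\Cyl$. By (A1), every uniformly bounded sequence has such a subsequence, and then $\|u\|\le\liminf\|u_N\|$.

\begin{lemma}\label{lsc}
Let $\mu$ be admissible. If $u_N\in H^1(\mu^N)$ converges weakly to $u$ and $\|\nabla u_N\|$ is bounded, then $u\in H^1(\mu)$ and $\|\nabla u\|\le\liminf\|\nabla u_N\|$.
\end{lemma}

\begin{proof}
Fix $s$. Choose $F,\Phi\in\Cyl$ with $\|u-F\|<\varepsilon$ and $\|\Phi(Y_s)-\E[F|Y_s]\|<\varepsilon$. The square of the last norm equals $\|F(X)-\Phi(Y_s)\|^2-V_s(F)$. By (A3), the corresponding norm under $\mu^N$ is therefore also less than $\varepsilon$ for large $N$. Hence, under $\mu^N$,
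\[
 \E\bigl[u_N(X)\bigl(F(X)-\Phi(Y_s)\bigr)\bigr]\le V^N_s(u_N)^{1/2}V^N_s(F)^{1/2}+O(\varepsilon).
\]
The left side tends to $V_s(u)+O(\varepsilon)$. Thus $V_s(u)\le\liminf V^N_s(u_N)$, and Lemma~\ref{first} gives
\[
 \limsup_{s\to0}V_s(u)/s\le\liminf\|\nabla u_N\|^2 .
\]

Choose $n$ with $\E\Var(u|Y^n_s)\le V_s(u)+s^2$, and put $\hat u_r(y)=\E[u|Y^n_r=y]$. By \eqref{gain} there is $r\in(0,s)$ with $\E|\nabla\hat u_r|^2\le V_s(u)/s+s$. The cylinder function $U(q)=\E[\hat u_r(Y^n_r)|X=q]$ satisfies $\|\nabla U\|^2\le V_s(u)/s+s$ and $\|u-U\|^2\le V_s(u)+s^2$. Let $s\to0$ and use that $\nabla$ is closed.
\end{proof}

The next lemma takes the place of elliptic regularity.

\begin{lemma}\label{second}
Let $\mu$ be admissible, $\psi\in D(H_\mu)$, and $g=(1+2H_\mu)\psi$. Then for $s\le1$,
\[
 V_s(\nabla\psi)\le m(s)\|g\|^2,\qquad m(s):=\int_0^s(1+K(r))\,dr .
\]
\end{lemma}

\begin{proof}
We first prove this for $\mu^N$, working in $\mathfrak h_N$. The density $p_r$ of $Y_r$ satisfies $\nabla^2\log p_r=r^{-2}\Cov(X|Y_r)-r^{-1}$, so
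\begin{equation}\label{hess}
 -1/r\le\nabla^2\log p_r\le K(r).
\end{equation}
Write $JF=(F,\nabla F)$ and define
\[
 e(r)=\min_{F\in H^1(p_r)}\E\,|J\psi(X)-JF(Y_r)|^2 .
\]
Then $V_r^N(\nabla\psi)\le e(r)$. Approximating $\psi$ by cylinder functions shows that $e(r)\to0$ as $r\to0$.

Let $F_r$ be the minimizer. Gaussian convolution commutes with $\nabla$, so $\E[J\psi(X)\cdot J\Phi(Y_r)]=\E[g(X)\Phi(Y_r)]$ for test functions $\Phi$. Therefore $(1+\nabla^*\nabla)F_r=\E[g|Y_r]$ in $L^2(p_r)$. Bochner's identity and \eqref{hess} give
\[
 \|\nabla^2F\|^2\le\|\nabla^*\nabla F\|^2+K(r)\|\nabla F\|^2
\]
on $C_0^\infty$, which is an operator core \cite{BGL}. It follows that
\begin{equation}\label{bochner}
 \|\nabla JF_r\|^2\le(1+K(r))\|g\|^2 .
\end{equation}

As a competitor at $r+h$ take $F'(y)=\E[F_r(Y_r)|Y_{r+h}=y]$. Its gradient is
\[
 \nabla F'=\E[\nabla F_r|Y_{r+h}]+\Cov(F_r,\nabla\log p_r|Y_{r+h}).
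\]
By \eqref{hess}, for small $h$ the law of $Y_r$ given $Y_{r+h}$ is uniformly log-concave, with Poincar\'e constant at most $h/(1-hK(r))$. Since $\nabla\log p_r$ is Lipschitz, the covariance term has norm $O(h)$. The Poincar\'e inequality and \eqref{bochner} then yield
\[
 \E|JF_r(Y_r)-JF'(Y_{r+h})|^2\le h(1+K(r))\|g\|^2+O(h^2),
\]
locally uniformly in $r>0$.

The residual $J\psi(X)-JF_r(Y_r)$ is orthogonal to every $J\Phi(Y_r)$. Averaging over $B_{r+h}-B_r$ shows that it is also orthogonal to every $J\Phi(Y_{r+h})$. By Pythagoras,
\[
 e(r+h)\le e(r)+h(1+K(r))\|g\|^2+O(h^2).
\]
Summing over fine partitions of $[r,s]$ and then letting $r\to0$ gives $e(s)\le m(s)\|g\|^2$.

We turn to $\mu$. By continuity we may assume $g\in\Cyl$. The functions $\psi^N=(1+2H_{\mu^N})^{-1}g$ are bounded by $\|g\|_\infty$, since this resolvent is a Markov operator. They satisfy $\|\psi^N\|_{H^1}^2=\langle g,\psi^N\rangle$. Pass to a subsequence with weak limit $u$. By Lemma~\ref{lsc},
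\[
 \|u\|_{H^1}^2\le\lim\|\psi^N\|_{H^1}^2=\langle g,u\rangle=\langle\psi,u\rangle_{H^1}.
\]
Hence $\lim\|\psi^N\|_{H^1}\le\|\psi\|_{H^1}$. For $F\in\Cyl$ we expand the square and use $\langle\psi^N,F\rangle_{H^1}=\langle g,F\rangle$ to obtain
\[
 \limsup\|\psi^N-F\|_{H^1(\mu^N)}\le\|\psi-F\|_{H^1(\mu)}.
\]
Now (A1), (A3), and the finite-dimensional bound give
\[
 V_s(\nabla F)^{1/2}\le m(s)^{1/2}\|g\|+\|\psi-F\|_{H^1}.
\]
Finally let $F\to\psi$ in $H^1(\mu)$.
\end{proof}

\begin{proof}[ of Theorem~\ref{vacuum}]
We verify \eqref{crit}. Write $\psi=\psi_t$ and define, with conditional expectations under $\mu$,
\[
 \alpha=\E[\psi|Y_s],\qquad b=\E[\nabla\psi|Y_s],\qquad p=\E[|\psi|^2|Y_s].
\]
Let $d_0^2$ and $d_1^2$ be the conditional variances of $\psi$ and $\nabla\psi$. The law of $Y_s$ under $\rho_t$ has density $p$ relative to its law under $\mu$.

Use $\Im(\bar\alpha b)/p$ as an estimate for $v_t$. This gives
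\[
 p\,\sigma_s^2\le\E\bigl[\,|(\nabla\psi-b)+b(1-\psi\bar\alpha/p)|^2\,\big|\,Y_s\bigr].
\]
Since $\E[|1-\psi\bar\alpha/p|^2|Y_s]=1-|\alpha|^2/p=d_0^2/p$, we get $\sigma_s\le d_1/\sqrt p+|b|d_0/p$. For a constant $A$ we may thus take
\[
 \sigma_s'=\frac{d_1+2Ad_0}{\sqrt p}\,,\qquad \sigma_s''=\frac{|b|\,d_0}{p}\,\one(|b|>2A\sqrt p).
\]
By Lemmas~\ref{first} and~\ref{second}, uniformly in $t$,
\[
 \E_{\rho_t}(\sigma_s')^2\le2V_s(\nabla\psi)+8A^2V_s(\psi)=O\bigl(s\log(1/s)+A^2s\bigr).
\]

Next, $|b|\one(|b|>2A\sqrt p)\le2(|b|-A\sqrt p)_+\le2\E[(|\nabla\psi|-A|\psi|)_+|Y_s]$. Hence
\[
 \E_{\rho_t}\sigma_s''\le2V_s(\psi)^{1/2}\,\bigl\|(|\nabla\psi|-A|\psi|)_+\bigr\| .
\]
The first factor is $O(\sqrt s)$ by Lemma~\ref{first}. The second does not depend on $s$ and is at most $\|\nabla\psi_0\|$. It tends to zero as $A\to\infty$, because $\nabla\psi=0$ almost everywhere on $\{\psi=0\}$ \cite[Section~I.7]{BH}. Dominated convergence in $t$ gives \eqref{crit}.
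\end{proof}

The free scalar field of mass $m>0$ has the Gaussian vacuum measure with covariance $\frac12(-\Delta+m^2)^{-1/2}$. For the electromagnetic field in Coulomb gauge, one takes $m=0$ and replaces $L^2(\R^d)$ by the transverse vector fields on $\R^3$. Choose the $e_j$ with dense span in the corresponding Schwartz space. Then $H_\mu$ is the usual Fock Hamiltonian in the Schr\"odinger representation.

\begin{corollary}\label{free}
The conclusion of Theorem~\ref{vacuum} holds whenever $\mu$ has a closable gradient and log-concave finite-dimensional marginals. In particular, it holds for the free massive scalar field in every dimension and for the free electromagnetic field.
\end{corollary}

\begin{proof}
Let $\mu^N$ be the marginal of the first $N$ coordinates. The Brascamp--Lieb inequality gives (A2) with $K_0=0$, and (A3) is martingale convergence.
\end{proof}

The flow also arises by removing a cutoff. Let $H_n$ be the Hamiltonian \eqref{Ham} of the marginal of $\mu$ on the first $n$ coordinates. We regard trajectories in $\R^n$ as trajectories in $\conf$.

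\begin{corollary}\label{cutoff}
In the setting of Theorem~\ref{vacuum}, let $\psi^n_0\in D(H_n)$ be normalized, with $\psi^n_0\to\psi_0$ in $H^1(\mu)$. Then any equivariant laws $\PP^n$ of Bohmian trajectories for $e^{-itH_n}\psi^n_0$ converge weakly on $C([-T,T],\conf)$ to the law of $Q_q$ with $q$ distributed according to $\rho_0$.
\end{corollary}

\begin{proof}
The resolvents of $H_n$ are Galerkin approximations to that of $H_\mu$ and converge strongly. So $\psi^n_t\to\psi_t$ in $L^2$, and by conservation of energy also in $H^1$. The bound on $\E\int|\dot Q|^2dt$ makes $(\PP^n)$ tight.

Let $b$ be a bounded continuous function of time and of finitely many coordinates. Under $\PP^n$,
\[
 \E\sup_{|t|\le T}\Bigl|Q_j(t)-Q_j(0)-\int_0^tb(t',Q(t'))\,dt'\Bigr|\le\int_{-T}^Tdt\int\bigl|\Im(\bar\psi^n_t\partial_j\psi^n_t)-b|\psi^n_t|^2\bigr|\,d\mu .
\]
This inequality passes to any limit point. Letting $b\to v_j$ in $L^1(\rho_tdt)$ shows that the limit point is an equivariant law on integral curves. Property (iii) identifies it.
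\end{proof}

\section{Global Existence for Interacting Fields}\label{sec:phi4}

\subsection{The Models}

Let $d\in\{1,2\}$ be the dimension of space. Let $a\le\frac12$ be a power of $\frac12$, let $L\ge2$ be an even integer, and put $\T=(a\Z/L\Z)^{d+1}$. Points are written $w=(t,x)$, where $t$ now denotes Euclidean time. Integrals, derivatives, and delta functions are the lattice ones, with continuum normalization. Let $C$ be the Green function of $-\Delta+1$. The lattice $\varphi^4$ measure has density proportional to
\begin{equation}\label{lattice}
 \exp\Bigl(-\int_\T\bigl(\tfrac12|\nabla\varphi|^2+\tfrac{1+\nu}2\varphi^2+\tfrac\lambda4\varphi^4\bigr)\Bigr),\qquad \nu=-3\lambda C(0)+6\lambda^2\int_\T C^3 .
\end{equation}

By a \emph{$\varphi^4_{d+1}$ theory} we mean any limit in law of these fields along a sequence $a_N\to0$, $L_N\to\infty$. This includes iterated limits. For the existence and non-Gaussian character of the weakly coupled models, and for their relativistic axioms, see \cite{BFS2,GJ,FO,MS,DHYZ}. The Hilbert space and the Hamiltonian $H$ are those of the Osterwalder--Schrader reconstruction \cite{GJ}. The vacuum measure $\mu$ is the law of the time-zero field. We take $e_j\in C_0^\infty(\R^d)$.

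\begin{theorem}\label{phi4}
There is $\lambda_0>0$ such that the following holds for every $\varphi^4_2$ or $\varphi^4_3$ theory with $0<\lambda\le\lambda_0$. For every normalized $\psi_0\in D(H)$, Bohm's equation \eqref{Bohm} with $\psi_t=e^{-itH}\psi_0$ has a unique global flow. In particular, the field trajectory exists for all times for $|\psi_0|^2\mu$-almost every initial configuration, and the distributions $|\psi_t|^2\mu$ are equivariant. The conclusion of Corollary~\ref{cutoff} holds as well.
\end{theorem}

We shall show that $\mu$ is admissible, that the Hilbert space is $L^2(\mu)$, and that $H=H_\mu$. Write $\varphi_t=\varphi(t,\cdot)$ and $\Pi=\{t=0\}$. We identify functions on $\Pi$ with step functions on $[-L/2,L/2)^d$. These form the space $\mathfrak h_N$, and $\mu^N$ is the law of $\varphi_0$. Constants implicit in $\lesssim$ and $O(\cdot)$ never depend on $a$ or $L$.

\subsection{The Two-Point Function}

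Let $S$ be the two-point function of \eqref{lattice}. We use the following known inequalities. The first three, except for the upper bound in (I3), also hold when the mass depends on the site.
\begin{enumerate}
\item[(I1)] $S$ is nonnegative and decreases when masses are increased or sites are removed. Higher moments are at most the sums over pairings of products of $S$. The FKG inequality holds in every external field. See \cite{GJ,FFS}.
\item[(I2)] In every external field, $0\le\Cov(\varphi(w),\varphi(w'))\le S(w,w')$. See \cite[Corollary~1.3]{DSS} and \cite[Section~2]{BD}.
\item[(I3)] With $u(w,w')=\E[\varphi(w)^3\varphi(w')]-3S(w,w)S(w,w')$,
\[
 0\le u(w,w')+6\lambda\int S(w,y)^3S(y,w')\,dy\le54\lambda^2\bigl((S\cdot(S^2*S^2))*S\bigr)(w-w').
\]
These are the skeleton inequalities \cite{BFS1,BFS2,FFS}.
\item[(I4)] $\E\exp(\varphi_t(f)-\varphi_0(f))\le\exp(\frac12|t|\,|f|^2)$. This is Gaussian domination \cite{FSS}.
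\end{enumerate}

Let $\eta=\varphi_{L/2}$. Given $(\varphi_0,\eta)$, the fields on the two halves of the torus are independent and, up to reflection, identically distributed. We call this the \emph{mirror property}.

Let $|w|$ denote $a$ plus the distance from $w$ to $0$ in $\T$, and put $\Gamma_\alpha(w)=e^{-\gamma|w|}(1+|w|^{-\alpha})$. For a small fixed $\gamma>0$, the standard Green function bounds imply
\[
 C\lesssim e^{-\gamma|w|}\Gamma_{d/2},\qquad|\nabla C|\lesssim e^{-\gamma|w|}\Gamma_d .
\]
Define $E=S-C$ and $R=(-\Delta+1)E$. The following is a pointwise version of the main estimate of \cite{BFS2}, proved in the same way.

\begin{lemma}\label{bulk}
For small $\lambda$ we have $|R|\le\Gamma_{3d/4}$, $|E|\lesssim\Gamma_0$, and $S\lesssim\Gamma_{d/2}$.
\end{lemma}

\begin{proof}
We use that $(e^{-\gamma|\cdot|}\Gamma_\alpha)*\Gamma_\beta\lesssim\Gamma_\delta$ whenever $0\le\alpha,\beta<d+1$, $\delta\ge0$, and $\delta>\alpha+\beta-d-1$. Let $M=1+\max|R|/\Gamma_{3d/4}$. From $E=C*R$ we get
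\[
 |E|\lesssim M\Gamma_0,\qquad S\lesssim M\Gamma_{d/2},\qquad|\nabla S|\lesssim M\Gamma_d .
\]
Integration by parts in \eqref{lattice} gives $R=-(\nu+3\lambda S(0))S-\lambda u$. Put $\Sigma=C^3-(\int C^3)\delta_0$. By (I3),
\[
 R=-3\lambda E(0)S+6\lambda^2\bigl(\Sigma+S^3-C^3\bigr)*S+O\bigl(\lambda^3(S\cdot(S^2*S^2))*S\bigr).
\]
Here $|S^3-C^3|$ and $S\cdot(S^2*S^2)$ are $\lesssim M^5e^{-\gamma|w|}\Gamma_{5d/4}$.

It remains to bound $(\Sigma*S)(w)=\int C(y)^3(S(w-y)-S(w))\,dy$. We have $C(y)^3\lesssim e^{-2\gamma|y|}|y|^{-d-1}$. The region $|y|\le|w|/2$ contributes $\lesssim M\Gamma_{d-1}$ by the gradient bound. Its complement contributes $\lesssim M\Gamma_{d/2}\log(2+1/|w|)$.

Altogether $M-1\lesssim\lambda M^6$. On a fixed lattice, $M$ is continuous in $\lambda$ and equals $1$ at $\lambda=0$. Hence $M\le2$ for all $\lambda$ below a threshold independent of the lattice.
\end{proof}

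In particular $\|\varphi_t(f)\|\lesssim|f|$. By (I4), sharp-time fields are approximated in $L^2$ by their time averages, uniformly in $N$. So the joint laws of the $\varphi_t(f)$, with $f\in L^2(\R^d)$ and times rounded to the lattice, converge. The limit is a stationary, reflection symmetric, $L^2$-continuous process. This gives (A1).

\subsection{The Conditional Covariance}

Let $S_\tau$ be the two-point function of \eqref{lattice} with the extra weight $\exp(-\frac\tau2|\varphi_0|^2)$, and put
\[
 \chi_\tau(t)=\int_\Pi S_\tau((t,x),z)\,dz .
\]
Conditioning on $Y=\varphi_0+B_{1/\tau}$ inserts this weight together with an external field. By (I2) and Schur's test, the covariance matrix of $\varphi_0$ given $Y$ is at most $\chi_\tau(0)$. Thus the next lemma proves (A2).

\begin{lemma}\label{plane}
For small $\lambda$ there is $K_0$ such that, for all $\tau>0$ and all $t$,
\[
 \chi_\tau(t)\le\frac2\tau\,,\qquad \chi_\tau(0)\le\frac1\tau+\frac{K_0\log(2+\tau)}{\tau^2}\,.
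\]
\end{lemma}

\begin{proof}
Put $h=\tau\max\chi_\tau$ and $\ell=1/(1+\tau)$. The extra weight lowers the variance at $w=(t,x)$ by $\Theta(t)=S(0)-S_\tau(w,w)\ge0$. This part of the counterterm is no longer cancelled, and we estimate it first.

By (I2), $\Theta(t)\le\E\bigl[\E[\varphi(w)|Y]\,\varphi(w)\bigr]$. Also by (I2), for fixed noise the function
\[
 \tau\int_\Pi S_\tau(w,z)\varphi(z)\,dz-\E[\varphi(w)|Y]
\]
is increasing in $\varphi$. Since $\varphi(w)$ has mean zero, the FKG inequality gives
\[
 \Theta(t)\le\tau\int_\Pi S_\tau(w,z)\,S(w-z)\,dz .
\]
Call $\Theta_1(t)$ the contribution of $|w-z|\le\ell$. By (I1) and Lemma~\ref{bulk},
\begin{equation}\label{tadpole}
 \int\Theta_1\,dt\le\tau\int_{|y|\le\ell}S(y)^2dy\lesssim1,\qquad \Theta(t)-\Theta_1(t)\lesssim h\Bigl(1+\frac1{|t|+\ell}\Bigr).
\end{equation}

Now integrate by parts in the modified measure. Apply the lower bound in (I3), use $S_\tau^3\le S^3$, and integrate one argument over $\Pi$. The result is the one-dimensional inequality
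\begin{equation}\label{oned}
 (-\partial_t^2+1+\tau\delta_0)\chi_\tau\le\delta_0+3\lambda(\Theta-E(0))\chi_\tau+6\lambda^2k*\chi_\tau,
\end{equation}
where $k(t)=\int(\Sigma+S^3-C^3)(t,x)\,dx$ is even. Since $\int C^3|t|\,dw$ and $\int|S^3-C^3|\,dw$ are bounded, we have $\|k*g\|_1\lesssim\|g\|_1+\|g'\|_1$ for every $g$.

Let $c$ be the Green function of $-\partial_t^2+1$ on the discrete circle. It is positive and maximal at $0$, and $c(0)$ is bounded above and below. Also $\|c\|_1$, $\|c'\|_1$, and $\|c'\|_\infty$ are bounded. The operator in \eqref{oned} has the nonnegative Green function
\[
 c_\tau(t,t')=c(t-t')-\frac{\tau c(t)c(t')}{1+\tau c(0)}\,,\qquad c_\tau(t,0)=\frac{c(t)}{1+\tau c(0)}\le\frac1\tau\,.
\]
Applying it to \eqref{oned} gives
\begin{equation}\label{boot}
 \tau\chi_\tau(t)-1\lesssim\lambda h\Bigl(\int c_\tau(t,t')(1+\Theta(t'))\,dt'+\|\partial_{t'}c_\tau(t,\cdot)\|_1\Bigr).
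\end{equation}

We have $c_\tau(t,t')\lesssim\min(c(t-t'),|t'|+\ell)$. By \eqref{tadpole}, the bracket in \eqref{boot} is therefore $\lesssim1+h$, so $h-1\lesssim\lambda h(1+h)$. Since $h$ is continuous in $\tau$ and vanishes at $\tau=0$, it follows that $h\le2$ for small $\lambda$.

For $t=0$ we have $c_\tau(0,\cdot)=c/(1+\tau c(0))$. By \eqref{tadpole}, the bracket is then $\lesssim\tau^{-1}\log(2+\tau)$.
\end{proof}

\subsection{Reduction to Finitely Many Modes}

For (A3) we must show that the high and the distant modes of $Y$ carry little information. We begin by comparing the logarithmic gradient $\beta$ of the density of $\mu^N$ with that of a free vacuum.

Let $\hat k^2$ be the symbol of the spatial lattice operator $-\Delta_x$. Define $\kappa(k)>0$ and $\omega(k)$ by
\[
 2a^{-2}(\cosh\kappa a-1)=\hat k^2+1,\qquad \omega=2a^{-1}\sinh\kappa a .
\]
Both are comparable to $1+|k|$ on the Brillouin zone. We also write $\omega$ for the Fourier multiplier on $\mathfrak h_N$.

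\begin{lemma}\label{score}
The field $\zeta=\varphi_0+\omega^{-1}\beta$ satisfies $\|\zeta(x)\|\lesssim1$ and $\|\zeta(x)-\zeta(x')\|^2\lesssim|x-x'|^{2/5}$.
\end{lemma}

\begin{proof}
We have $\beta=\E[G|\varphi_0]$, where
\begin{equation}\label{G}
 G=\frac{\varphi_a+\varphi_{-a}-2\varphi_0}a-a\bigl((-\Delta_x+1+\nu)\varphi_0+\lambda\varphi_0^3\bigr)
\end{equation}
is the logarithmic gradient of \eqref{lattice} with respect to $\varphi_0$. For a stationary field $\xi$ on $\Pi$, let $[\xi](k)$ be the Fourier transform of its two-point function. Integration by parts gives
\[
 [G]=2/a+a(\hat k^2+1+\nu+3\lambda S(0)),\qquad[\zeta]=\hat S(0,k)-2/\omega+[\beta]/\omega^2,
\]
where hats denote spatial Fourier transforms. Conditioning first on $(\varphi_0,\eta)$ and using the mirror property, we find
\[
 [\beta]\le[G]-2a^{-2}\bigl(\hat S(0,k)-\hat S(2a,k)\bigr).
\]

Write $\hat S(t,k)=e^{-\kappa|t|}/\omega+r(t)$ for $t\in a\Z$. The first term is the Green function of $-\partial_t^2+\hat k^2+1$ on $a\Z$. Its contributions cancel the terms $-2/\omega$, $2/a$, and $a(\hat k^2+1)$ exactly. What remains is
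\[
 [\zeta]\le r(0)+\omega^{-2}\bigl(a(\nu+3\lambda S(0))+2\partial_t^2r(0)+2\partial_t^2r(a)\bigr).
\]
Here $\nu+3\lambda S(0)\lesssim\log(1/a)$ by Lemma~\ref{bulk}. Moreover $r$ is bounded and solves $(-\partial_t^2+\hat k^2+1)r=\hat R+\sum_{n\ne0}\delta_{nL}$. Hence, for some constant $c>0$,
\[
 [\zeta]\lesssim e^{-c\omega}+\omega^{-2}\Bigl(a\log\frac1a+|\hat R(0,k)|+|\hat R(a,k)|+\int\omega e^{-c\omega|t|}|\hat R(t,k)|\,dt\Bigr).
\]

By Lemma~\ref{bulk}, $R(t,\cdot)$ is bounded in $L^{5/4}$, uniformly in $t$. So $\hat R(t,\cdot)$ is bounded in $L^5$ for the measure $L^{-d}\sum_k$. The shell $2^n\le\omega<2^{n+1}$ has measure $\lesssim2^{nd}$ and is empty unless $2^n\lesssim1/a$. By H\"older's inequality and $d\le2$, the integral of $[\zeta]$ over this shell is $\lesssim2^{-2n/5}$. Summing over the shells gives both claims.
\end{proof}

An \emph{observable} is a real smooth function, bounded together with each derivative, of finitely many $\varphi_{t_i}(e_{j_i})$ with $t_i\ge0$. Constants may now depend on the observable.

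\begin{lemma}\label{modes}
Let $F$ be an observable, and let $u_N=\E[F|\varphi_0]$ on the $N$-th lattice. Then:
\begin{enumerate}
\item[{\rm(a)}] $\sup|\nabla u_N|\lesssim1$.
\item[{\rm(b)}] $\|\E[F|\varphi_0,\eta]-u_N\|\to0$.
\item[{\rm(c)}] For each $s>0$, the lattice value of $\|\E[F|Y_s]\|$ converges to its value in the limit theory.
\end{enumerate}
\end{lemma}

\begin{proof}
The absolute value of the derivative of $F$ is bounded by a function $f=\sum_i\delta_{t_i}f_i$, with $f_i$ bounded and of compact support. Thus $\int f\varphi\pm F$ are increasing. Suppose we condition on the exact or the noisy values of $\varphi$ at some set of sites. By FKG and (I2),
\begin{equation}\label{newman}
 |\Cov(F,\varphi(z)\,|\cdots)|\le(S'f)(z),
\end{equation}
where $S'\le S$ is the two-point function with the exactly observed sites removed and the corresponding masses added at the others. Lemmas~\ref{bulk} and~\ref{plane} give
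\begin{equation}\label{Sf}
 (Sf)(z)\lesssim e^{-\gamma|z|},\qquad\int_\Pi(S_\tau f)^2\,dz\lesssim\tau^{-2}.
\end{equation}

(a) By Lemma~\ref{obs}, \eqref{newman}, and \eqref{Sf}, the functions $y\mapsto\E[F|Y_{1/\tau}=y]$ are uniformly Lipschitz. They converge pointwise to $u_N$ as $\tau\to\infty$.

(b) Apply \eqref{gain2} with $X=\eta$, $\tau=\infty$, and $\mathscr G$ generated by $\varphi_0$. By translation invariance, the second bound in \eqref{Sf} also holds with the mass and the integral on $\{t=L/2\}$. So the squared norm in (b) is
\[
 \lesssim\int_0^\infty\min(\theta^{-2},L^de^{-\gamma L})\,d\theta\longrightarrow0 .
\]

(c) Write $Y=Y_s$ and $\tau=1/s$. Let $P$ be a fixed orthogonal projection of finite rank in $L^2(\R^d)$. Then $\|\E[F|PY]\|$ converges to its limit value, because Gaussian convolution turns weak convergence into $L^1$ convergence of densities. It therefore suffices to choose $P$ so that $\|\E[F|Y]-\E[F|PY]\|$ is small for all large $N$.

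Let $\Lambda$ be a large centered cube with integer corners. By \eqref{gain2}, \eqref{newman}, and \eqref{Sf},
\[
 \|\E[F|Y]-\E[F|\one_\Lambda Y]\|^2\lesssim\tau\int_{\Pi\setminus\Lambda}e^{-2\gamma|z|}dz .
\]
Fix $\Lambda$ so that this is small. From here on, constants may depend on $\Lambda$ and $\tau$.

Tile $\Lambda$ by dyadic cubes of side $\varepsilon\ge a$. Let $P$ be the projection onto the span of their indicator functions, and put $P'=\one_\Lambda-P$. For $g\in\mathfrak h_N$,
\begin{equation}\label{block}
 |P'g|^2\lesssim\varepsilon^{-d}\int_{|y|_\infty\le\varepsilon}\bigl|\one_\Lambda(g(\cdot+y)-g)\bigr|^2dy\lesssim\varepsilon\,g\cdot\omega g .
\end{equation}
By \eqref{gain2},
\[
 \|\E[F|\one_\Lambda Y]-\E[F|PY]\|^2=\int_0^\tau\E|P'b_\theta|^2d\theta,\qquad b_\theta=\Cov_\theta(u_N,\varphi_0).
\]
The subscript $\theta$ means conditioning on $PY$ and $P'Y_{1/\theta}$. The conditional law is $\mu^N$ multiplied by the exponential of a linear function and by $\exp(-\frac12\varphi_0\cdot A\varphi_0)$, where $A=\tau P+\theta P'$.

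Integration by parts in this law gives $\E_\theta\nabla u_N=\Cov_\theta(u_N,A\varphi_0-\beta)$. Insert $\beta=\omega(\zeta-\varphi_0)$ and put $z_\theta=\Cov_\theta(u_N,\zeta)$. We obtain
\[
 b_\theta=z_\theta+(\omega+A)^{-1}\bigl(\E_\theta\nabla u_N-Az_\theta\bigr).
\]
Since $u_N$ is bounded, $z_\theta$ inherits the bounds of Lemma~\ref{score}. The first inequality in \eqref{block} thus gives $\E|P'z_\theta|^2\lesssim\varepsilon^{2/5}$.

By (a) and Lemma~\ref{score}, the vector $\E_\theta\nabla u_N-Az_\theta$ is bounded in mean square. As $A\ge0$ and $\omega\ge2$, the vector $g=b_\theta-z_\theta$ satisfies $\E[g\cdot\omega g]\lesssim1$. By \eqref{block}, $\E|P'g|^2\lesssim\varepsilon$. Taking $\varepsilon$ small completes the proof.
\end{proof}

Part (c), applied to functions of $\varphi_0$, is (A3).

\subsection{The Hamiltonian}

\begin{proof}[ of Theorem~\ref{phi4}]
We have verified (A1)--(A3). It remains to identify the Hilbert space, to prove closability, and to show that $H=H_\mu$.

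\emph{The Hilbert space.} Let $F$ be an observable and $\vartheta F$ its time reflection. The functions $u_N$ of Lemma~\ref{modes} converge weakly to $u=\E[F|\varphi_0]$, taken in the limit theory. By Lemma~\ref{first} and Lemma~\ref{modes}(a),
\[
 \|u_N\|^2=\|\E[F|Y_s]\|^2+V^N_s(u_N)\le\|\E[F|Y_s]\|^2+O(s).
\]
Part (c) then gives $\limsup\|u_N\|^2\le\|u\|^2+O(s)$, so $\|u_N\|\to\|u\|$.

On the lattice, $\E[F\,\vartheta F]=\|\E[F|\varphi_0,\eta]\|^2$ by the mirror property. With part (b) we conclude that in the limit theory
\[
 \E[F\,\vartheta F]=\|\E[F|\varphi_0]\|^2 .
\]
The left side is the square of the Osterwalder--Schrader norm. So $F\mapsto\E[F|\varphi_0]$ identifies the Hilbert space with $L^2(\mu)$, and $e^{-tH}F=\E[F(\varphi_t)|\varphi_0]$ for $F\in L^2(\mu)$.

\emph{The energy of a cylinder function.} For real $F\in\Cyl$ we claim that
\begin{equation}\label{araki}
 \langle F,(1-e^{-tH})F\rangle=\tfrac t2\|\nabla F\|^2+O(t^2).
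\end{equation}
On the lattice let $D_j^\pm=\varphi_{\pm a}(e_j)-\varphi_0(e_j)$. By (I4), its $L^4$ norm is $O(\sqrt a)$. At $t=a$ we have $\partial_t^2S=(-\Delta_x+1)S-R$. The mirror property and Lemma~\ref{bulk} therefore give
\begin{equation}\label{drift}
 \|\E[D_j^\pm|\varphi_0,\eta]\|^2=a^2\,e_j\cdot\bigl(\partial_t^2S(a,\cdot)*e_j\bigr)=O(a^2).
\end{equation}

Put $g(t)=\E[F(\varphi_0)F(\varphi_t)]$ and $h_t=a^{-1}\E[F(\varphi_t)-F(\varphi_{t-a})|\varphi_0,\eta]$. For $a\le t\le L/2$, the mirror property gives
\[
 \partial_t^2g(t)=\E[h_ah_t],\qquad\|h_t\|^2=\partial_t^2g(2t-a).
\]
Since $g(L-t)=g(t)$, the maximum $M$ of $|\partial_t^2g|$ on $[a,L-a]$ satisfies $M\le\|h_a\|\sqrt M$. Taylor's formula and \eqref{drift} show that $\|h_a\|=O(1)$. Hence $M=O(1)$ and
\begin{equation}\label{gt}
 g(0)-g(t)=\frac t{2a}\,\E|F(\varphi_a)-F(\varphi_0)|^2+O(t^2).
\end{equation}

We evaluate the first term by integration by parts. We have $|\nu|+S(0)\lesssim1/a$, and the pairing bound in (I1) gives $\|\varphi_0^3(e_j)\|\lesssim S(0)$. So \eqref{G} shows that $G(e_j)-(D^+_j+D^-_j)/a$ is bounded in $L^2$. For $\Phi\in\Cyl$, the mirror property and \eqref{drift} give $\E[\Phi(\varphi_0)D_i^+D_j^-]=O(a^2)$. Consequently
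\[
 a^{-1}\E[\Phi(\varphi_0)D_i^+D_j^+]=\E[\Phi(\varphi_0)D_i^+G(e_j)]+O(\sqrt a)=\delta_{ij}\,\E\Phi(\varphi_0)+o(1).
\]
Take $\Phi=\partial_iF\,\partial_jF$ and apply Taylor's formula in \eqref{gt}. Letting $N\to\infty$ proves \eqref{araki}.

\emph{The form domain.} By \eqref{araki}, the closed form of $H$ agrees with $\frac12\|\nabla F\|^2$ on $\Cyl$. So the gradient is closable, $\mu$ is admissible, and $H^1(\mu)$ is a closed subspace of the form domain of $H$.

Apply Lemma~\ref{modes}(a) and Lemma~\ref{lsc} to the observable $F(\varphi_1)$. They show that $e^{-H}F\in H^1(\mu)$ for every $F\in\Cyl$. These vectors are dense in the form domain, because $e^{-H}$ maps $L^2(\mu)$ boundedly onto a dense subspace of it. Thus $H=H_\mu$, and Theorem~\ref{vacuum} and Corollary~\ref{cutoff} apply.
\end{proof}

\noindent\textbf{Remark.}
\begin{enumerate}\addtocounter{enumi}{2}
\item Weak coupling entered through Lemmas~\ref{bulk} and~\ref{plane}. The essential use of $\psi_0\in D(H)$ was in Lemma~\ref{second}. The proof does not cover strong coupling, or states that lie only in the form domain of $H$.
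\end{enumerate}

\end{document}
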